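\documentclass[twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\kb}{\bar\kappa}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}
\title{Exact Eigenvalue Dynamics of Real, Complex and Quaternion Wishart Matrices with Application to MIMO Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exact joint distributions for the eigenvalues of two correlated Wishart matrices are known for complex entries, where they are determinants. For real entries there is no such structure, and the two-time law of the largest eigenvalue has remained an open problem. We solve the finite-size problem for every Dyson index $\beta$. For $s\times s$ matrices, the joint cdf of any two ordered eigenvalues is obtained from one-time quantities through an explicit linear differential equation in the correlation coefficient. The equation is sparse and has dimension $\binom{s+4}{4}$. For the smallest eigenvalue with critical dimensions, which include square complex and $s\times(s+1)$ real channels, we find a closed form as an average over the circular $\beta$ ensemble, and we take its large-array limit. At the soft edge, we show that the limiting two-time distribution for real or complex entries is a boundary value of a function that satisfies two explicit linear partial differential equations. As an application, we obtain the probability of two outages and the level crossing statistics of every eigenchannel of a multiple-input multiple-output (MIMO) system.
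\end{abstract}

\section{Introduction}
\subsection{Related work}
The eigenvalues of a Wishart matrix are the gains of the parallel channels of a MIMO link, and also the principal variances of a sample covariance matrix. In both settings the matrix changes with time, and its rate of change is described by the joint law of the eigenvalues at two instants.

For complex entries this law is well understood. The joint pdf of all the eigenvalues is a product of determinants \cite{SG,McKay}. Lopez-Martinez, Martos-Naya, Paris and Goldsmith \cite{LMPG} obtained closed forms for the bivariate cdfs of the two extreme eigenvalues, and left the large-array regime open. Differential equations for the complex case, and for its limit the Airy process, are given in \cite{TW,AvM}. All of this rests on the fact that the average over the unitary singular vectors is a determinant.

The average over the orthogonal group has no such form. Hence the real Wishart process, which is the one used in statistics and econometrics \cite{GJS}, has only been accessible through zonal polynomial series \cite{James}. This is in contrast with the one-time law, which is a Pfaffian \cite{Chiani}. The same obstacle appears for the Gaussian orthogonal ensemble (GOE). Ferrari \cite{Ferrari} pointed out that the multi-time structure of the GOE diffusion was unknown, and a conjectured answer for its largest eigenvalue was rejected numerically in \cite{BFP}. The edge limit is now known to exist \cite{Sodin,Landon}. It has been described by expansions of its moments and Laplace transform \cite{Sodin,GXZ}, and by a stochastic evolution of infinitely many poles \cite{HZ}. To our knowledge, no closed equation in finitely many variables is known for its two-time distribution.

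At a single time, there are tools that work for every $\beta$. Integration by parts in Selberg-type integrals \cite{Aomoto} gives a linear system of dimension $s+1$ for the eigenvalue distributions \cite{Davis,FK}. Hard edge gap probabilities can be written as circular averages \cite{For94}. Bloemendal and Vir\'ag \cite{BV} showed that a rank-one perturbation leads to a linear partial differential equation (PDE) for the Tracy--Widom law. Our three theorems are two-time counterparts of these three ideas. Loop equations for two coupled matrices with general $\beta$ were studied in \cite{BEMP}, with a view to $1/N$ expansions.

\subsection{Contributions}
The main observation is that the identities obtained by integration by parts close for two correlated matrices, although there is no determinant. This has the following consequences:
\begin{enumerate}
\item For every $\beta$ and every pair of ordered eigenvalues, the joint cdf is determined by an explicit linear differential equation, with initial values given by one-time averages. It yields a convergent series that can be summed with a number of operations polynomial in the matrix size.
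\item When $\beta(t-s+1)=2$, with $t$ the number of degrees of freedom, the joint law of the smallest eigenvalues is a circular average. For real matrices it is a Pfaffian. Its large-array limit at equal thresholds is a Laplace functional of the $\mathrm{Sine}_\beta$ process.
\item For $\beta=1,2$ we derive two linear PDEs for the two-time law at the soft edge. We prove that this law is a boundary value of a solution. We do not prove that the solution is unique.
\end{enumerate}

Section \ref{Analysis} states the results. Section \ref{Metrics} turns them into performance metrics, Section \ref{Num} works out examples, and Section \ref{Concl} concludes. The proofs are in the appendices.

\section{Statistical analysis}\label{Analysis}
\subsection{Notation and preliminaries}
We write $s=\min(N_R,N_T)$ and $t=\max(N_R,N_T)$. The Dyson index is $\beta=1,2,4$ for real, complex and quaternion entries, and we set $\nu=\beta st/2$ and $\epsilon=2/\beta$. The superscript $*$ denotes conjugate transposition, $\E$ is expectation, and $\bu^2=(u_1^2,\dots,u_s^2)$. Our formulas remain meaningful, and Theorems \ref{th1} and \ref{th2} are proved, for all real $\beta>0$ and $t$ with $\beta(t-s+1)\ge1$.

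\subsection{Definitions}
Let $\varsigma_i$ change the sign of $u_i$, let $\varsigma_{ij}$ exchange $u_i$ and $u_j$, and let $\bar\varsigma_{ij}=\varsigma_i\varsigma_j\varsigma_{ij}$. A function of $\bu\in\mathbb R^s$ is \emph{invariant} if signed permutations leave it unchanged.

\begin{definition}\emph{Dunkl operators.}
\textit{With $2k_0=\beta(t-s+1)-1$, put}
\begin{align}
T_i&=\frac{\partial}{\partial u_i}+k_0\frac{1-\varsigma_i}{u_i}+\beta\sum_{j\ne i}\mathcal D_{ij},\\
\mathcal D_{ij}&=\frac12\Big(\frac{1-\varsigma_{ij}}{u_i-u_j}+\frac{1-\bar\varsigma_{ij}}{u_i+u_j}\Big).
\end{align}
\textit{Let $\varpi(\bu)=\prod_i|u_i|^{2k_0}\prod_{i<j}|u_i^2-u_j^2|^\beta$, and let $\mu$ be the probability measure proportional to $e^{-|\bu|^2/2}\varpi(\bu)d\bu$.}
\end{definition}

Up to signs and order, $\mu$ is the law of the singular values of a standard Gaussian $s\times t$ matrix.

\begin{definition}\emph{Circular ensemble.}
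\textit{The vector $\boldsymbol\zeta=(\zeta_1,\dots,\zeta_s)$ consists of points on the unit circle with density proportional to $\prod_{i<j}|\zeta_i-\zeta_j|^\beta$.}
\end{definition}

We restate the published results that we use.

\begin{proposition}[\cite{Rosler,Rosler07}]\label{pr1}
\textit{There is an entire function $\mathcal E(\bu,\bu')$, the Dunkl kernel, with the following properties.}
\begin{enumerate}
\item \textit{$T_i\mathcal E=u_i'\mathcal E$ and $\mathcal E(\mathbf 0,\bu')=1$. It is symmetric in its two arguments, it is unchanged if both undergo the same signed permutation, and $\mathcal E(r\bu,\bu')=\mathcal E(\bu,r\bu')$.}
\item \textit{For real $\bu$, $\mathcal E(\bu,\bu')$ is the mean of $e^{\boldsymbol\xi\cdot\bu'}$ under a probability measure on $|\boldsymbol\xi|\le|\bu|$. Moreover, $\int\mathcal E(\bu,\bu')d\mu(\bu')=e^{|\bu|^2/2}$.}
\item \textit{$T_i$ is antisymmetric with respect to $\varpi(\bu)d\bu$. It obeys the product rule when one factor is invariant.}
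\item \textit{Let $J$ be the average of $\mathcal E$ over signed permutations of $\bu$. For $\beta=1,2,4$, $J(\bu,\bu')$ is the mean of $\exp(\re\tr\mathbf H\mathbf H'^*)$ over Haar-distributed singular vectors, when $\mathbf H,\mathbf H'$ are $s\times t$ with singular values $|u_i|,|u_i'|$.}
\end{enumerate}
\end{proposition}

Let $C_\bk$ be the Jack polynomial with parameter $2/\beta$, indexed by a partition $\bk$ and normalized by $\sum_{|\bk|=n}C_\bk(\boldsymbol\ell)=(\sum_i\ell_i)^n$. Its coefficients are nonnegative. Write $(m)_\bk=\prod_i(m-\frac\beta2(i-1))_{k_i}$ and
\begin{equation}
\Phi(\boldsymbol\ell,\mathbf z)=\sum_\bk\frac{C_\bk(\boldsymbol\ell)C_\bk(\mathbf z)}{|\bk|!\,C_\bk(\mathbf 1)}.
\end{equation}

\begin{proposition}[\cite{Rosler07}, {\cite[Ch.~12--13]{ForBook}}]\label{pr2}
\textit{Let $m=1+\beta(s-1)/2$, and let $\pi$ be the probability measure on $\mathbb R_+^s$ proportional to $e^{-\sum\ell_i}\prod_{i<j}|\ell_i-\ell_j|^\beta d\boldsymbol\ell$. Then}
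\begin{align}
J(\bu,\bu')&=\sum_\bk\frac{C_\bk(\bu^2/2)\,C_\bk(\bu'^2/2)}{(\beta t/2)_\bk\,|\bk|!\,C_\bk(\mathbf 1)},\label{j1}\\
\E\{C_\bk(\boldsymbol\zeta)C_{\bk'}(\bar{\boldsymbol\zeta})\}&=\delta_{\bk\bk'}\,|\bk|!\,C_\bk(\mathbf 1)/(m)_\bk,\label{j2}\\
\Phi(\boldsymbol\ell+h\mathbf 1,\mathbf z)&=e^{h\sum z_j}\,\Phi(\boldsymbol\ell,\mathbf z),\label{j3}\\
\int\Phi(\boldsymbol\ell,\mathbf z)\,d\pi(\boldsymbol\ell)&=\prod_j(1-z_j)^{-m},\quad |z_j|<1.\label{j4}
\end{align}
\end{proposition}

For $\beta=1,2$, let $\mathbf M_1,\mathbf M_2$ be jointly Gaussian real symmetric or complex Hermitian $s\times s$ matrices. Each has density proportional to $\exp(-\frac\beta4\tr\mathbf M^2)$, and their correlation coefficient is $\varrho$. Put $x_s=2\sqrt s+xs^{-1/6}$, and define $y_s$ in the same way.

\begin{proposition}[\cite{Sodin,BV}]\label{pr3}
\textit{Let $s\to\infty$.}
\begin{enumerate}
\item \textit{If $\varrho=e^{-\tau s^{-1/3}}$, then $\Pr\{\lambda_{\max}(\mathbf M_1)\le x_s,\ \lambda_{\max}(\mathbf M_2)\le y_s\}$ converges to a cdf $\mathsf F_\beta(x,y;\tau)$.}
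\item \textit{If $\mathbf e$ is a unit vector and $s^{1/3}(1-\theta/\sqrt s)\to v$, then $\Pr\{\lambda_{\max}(\mathbf M_1+\theta\mathbf e\mathbf e^*)\le x_s\}$ converges to a continuous function $F_\beta(x,v)$. This function tends to $0$ as $v\to-\infty$, and to the Tracy--Widom cdf $F_\beta(x)$ as $v\to\infty$.}
\end{enumerate}
\end{proposition}

\subsection{Problem Statement}
Let $\mathbf H_1$ and $\boldsymbol\Xi$ be independent $s\times t$ matrices whose real components are i.i.d.\ $\mathcal N(0,1)$. As in \cite{LMPG}, the second sample of the channel is
\begin{equation}\label{model}
\mathbf H_2=\rho\mathbf H_1+\sqrt{d}\,\boldsymbol\Xi,\qquad d=1-\rho^2,\quad 0\le\rho<1.
\end{equation}
The eigenvalues of $\mathbf W_1=\mathbf H_1\mathbf H_1^*$ are $\lambda_1\ge\dots\ge\lambda_s$, and those of $\mathbf W_2=\mathbf H_2\mathbf H_2^*$ are $\varphi_1\ge\dots\ge\varphi_s$. We seek
\begin{equation}
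F_{k,l}(x,y)=\Pr\{\lambda_k\le x,\ \varphi_l\le y\}.
\end{equation}
Relative to two independent standard matrices, the pair $(\mathbf H_1,\mathbf H_2)/\sqrt d$ has density $d^\nu\exp(\rho\re\tr\mathbf H\mathbf H'^*)$. By Proposition \ref{pr1}, for every bounded $f$ that is symmetric in each argument,
\begin{equation}\label{law}
\E f(\boldsymbol\lambda,\boldsymbol\varphi)=d^\nu\!\iint\! f(d\bu^2,d\bu'^2)\,\mathcal E(\rho\bu,\bu')\,d\mu\,d\mu .
\end{equation}
The right side has total mass one for all admissible $\beta$ and $t$, and we take it as the definition of the model in that generality.

Fix $x,y>0$, and put $\bar x=x/d$ and $\bar y=y/d$. Let $\chi(\bu)$ indicate that fewer than $k$ of the $u_i^2$ exceed $\bar x$. Define $\chi'(\bu')$ likewise with $l$ and $\bar y$. The one-time averages that we need are
\begin{equation}\label{eta}
\eta_j=\int\chi(\bu)\prod_{i\le j}(u_i^2-\bar x)\,d\mu,\qquad 0\le j\le s,
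\end{equation}
and the analogous $\eta_j'$. They involve a single Wishart matrix. For $\beta=1,2,4$ they are coefficients of the usual Pfaffians or determinants \cite{ForBook}.

\subsection{Main Results}
Let $\mathcal V$ be the space of homogeneous polynomials of degree $s$ in five symbols $z_0,\dots,z_4$. Its dimension is $\binom{s+4}4$. Write $\partial_j=\partial/\partial z_j$ and $N_j=z_j\partial_j$, and define
\begin{align}
P&=2+\beta(N_0+N_2+N_4),\nonumber\\
P'&=2+\beta(N_0+N_1+N_4).
\end{align}
The following operators map $\mathcal V$ into itself. Products act from right to left.
\begin{align}
\Omega={}&N_4\big(\beta(t+1-N_4)-1\big)\nonumber\\
&+\beta(z_0z_3-z_1z_2)(\partial_0\partial_3-\partial_1\partial_2),\label{Om}\\
\mathcal A_0={}&z_4(\partial_0+P\partial_1+P'\partial_2)\nonumber\\
&+(z_3+\bar yz_1+\bar xz_2+\bar x\bar yz_0)\partial_4,\\
\mathcal A_1={}&(z_3+\bar yz_1)\partial_1+(z_3+\bar xz_2)\partial_2,\\
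\mathcal B_0={}&z_4PP'\partial_3,\\
\mathcal B_1={}&\big[z_3\big(4+\beta(s+t-1-N_3)\big)+\bar xz_2P\nonumber\\
&+\bar yz_1P'+\beta z_1z_2\partial_0\big]\partial_3.\label{B1}
\end{align}
A linear functional $\psi$ on $\mathcal V$ is regarded as a row vector, so that $(\psi\mathcal A)[f]=\psi[\mathcal Af]$.

\begin{theorem}\label{th1}
\textit{For all $1\le k,l\le s$,}
\begin{equation}\label{main}
F_{k,l}(x,y)=(1-\rho^2)^{\nu}\,\psi(\rho)[z_0^s].
\end{equation}
\textit{Here $\psi(r)$ is the unique solution, analytic in $|r|<1$, of}
\begin{equation}\label{ode}
\frac{d\psi}{dr}=\psi\Big(-\frac{\Omega}{r}+\mathcal A_0+r\mathcal A_1+\frac{\mathcal B_0+r\mathcal B_1}{1-r^2}\Big),
\end{equation}
\textit{in which $\bar x,\bar y$ are held fixed, with initial value}
\begin{equation}\label{init}
\psi(0)[z_0^{n_0}\cdots z_4^{n_4}]=\delta_{n_4,0}\,\eta_{n_1+n_3}\,\eta'_{n_2+n_3}.
\end{equation}
\textit{The coefficients of $\psi(r)=\sum_n\psi_nr^n$ are determined by}
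\begin{align}
\psi_{n+1}(n+1+\Omega)={}&\psi_n\mathcal A_0+\psi_{n-1}\mathcal A_1\nonumber\\
&+\phi_n\mathcal B_0+\phi_{n-1}\mathcal B_1,\label{rec}
\end{align}
\textit{where $\phi_n=\psi_n+\phi_{n-2}$ and terms with negative index vanish. Discarding the terms $n>2K$ changes (\ref{main}) by at most $2^\nu(1+d/2)^{-K}$.}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{AppA}.
\end{IEEEproof}

The equation is the same for all $k$ and $l$, which enter only through the initial value. Each operator has a bounded number of nonzero entries per column, and $n+1+\Omega$ splits into tridiagonal blocks. Given (\ref{eta}), an error below $\delta$ therefore costs $O\big(s^4(\nu+\log(1/\delta))/d\big)$ arithmetic operations.

For one family of dimensions, the smallest eigenvalue admits a closed form.

\begin{theorem}\label{th2}
\textit{Let $\beta(t-s+1)=2$ and $S=\sum_{j=1}^s(1-\rho\zeta_j)^{-1}$. For $x,y\ge0$,}
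\begin{equation}\label{circ}
\Pr\{\lambda_s>x,\ \varphi_s>y\}=\E\,e^{-(xS+y\bar S)/2}.
\end{equation}
\textit{If $s\to\infty$ and $s(1-\rho)\to\tau>0$, then}
\begin{equation}\label{hard}
\Pr\Big\{\min(\lambda_s,\varphi_s)>\frac{2x}s\Big\}\to e^{-x}\,\E\prod_\theta e^{-\frac{2\tau x}{\tau^2+\theta^2}},
\end{equation}
\textit{where $\theta$ runs over the $\mathrm{Sine}_\beta$ process of intensity $1/(2\pi)$.}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{AppB}.
\end{IEEEproof}

The integrand in (\ref{circ}) is a product over the $\zeta_j$. Hence, by the formulas of de Bruijn and Andr\'eief \cite{ForBook}, it gives a Pfaffian for real $s\times(s+1)$ channels and a Toeplitz determinant for square complex channels.

We now turn to the largest eigenvalue of a large array. By the central limit theorem, as $t\to\infty$ the matrices $(\mathbf W_j-\beta t\mathbf I)/(\beta\sqrt t)$ converge to $\mathbf M_j$ with $\varrho=\rho^2$. Thus $\mathsf F_\beta$ is the limit of the rescaled $F_{1,1}$ when $t\to\infty$ and then $s\to\infty$. The Laguerre process has the same edge limit when $s$ and $t$ grow together \cite{HZ}, although we do not use this fact. Put $\kb=1-\kappa$ and
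\begin{align}
L_1&=\partial_x+(x-v^2)\partial_v+\epsilon\partial_v^2,\nonumber\\
L_2&=\partial_y+(y-w^2)\partial_w+\epsilon\partial_w^2.
\end{align}
The one-time equation of \cite{BV} is $L_1F_\beta(x,v)=0$.

\begin{theorem}\label{th3}
\textit{Let $\beta\in\{1,2\}$ and $\tau>0$. There is a continuous function $F(x,y,v,w,\kappa)$ from $\mathbb R^4\times(0,1)$ to $[0,1]$, nondecreasing in its first four arguments, that solves in the sense of distributions}
\begin{align}
&(L_1+L_2)F+\epsilon(1+\kappa)F_{vw}\nonumber\\
&\qquad+\big[\kb(v+w)-(1+\kappa)\tau\big]F_\kappa=0,\label{pde1}\\
&(L_1-L_2)F+\frac{\epsilon\kb}{\tau}\big[(v-w)F_{vw}+\kb(F_{v\kappa}-F_{w\kappa})\big]\nonumber\\
&\qquad+\Big[\frac{\kb(x-y)}\tau-(1+\kappa)(v-w)\Big]F_\kappa=0.\label{pde2}
\end{align}
\textit{It satisfies $F\le\min\{F_\beta(x,v),F_\beta(y,w)\}$ and}
\begin{align}
0\le\mathsf F_\beta(x,y;\tau)-F\le{}&F_\beta(x)-F_\beta(x,v)\nonumber\\&+F_\beta(y)-F_\beta(y,w).\label{sand}
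\end{align}
\textit{In particular, $F\to\mathsf F_\beta(x,y;\tau)$ as $v,w\to\infty$, uniformly in $\kappa$.}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{AppC}.
\end{IEEEproof}

The function $F$ is a limit of joint cdfs of the largest eigenvalues after each matrix receives a rank-one perturbation. The variables $v,w$ measure the strengths of the perturbations, and $\kappa$ is the squared cosine of the angle between them. The proof also gives an exact closed PDE for every finite $s$, namely (\ref{exact}).

\section{Application to MIMO Systems}\label{Metrics}
The value $\beta=2$ corresponds to Rayleigh fading. The value $\beta=1$ describes channels with a single quadrature component, which is the most severe case of Hoyt fading. The value $\beta=4$ arises when several users send Alamouti codewords to a common array, since each Alamouti block is a quaternion. In all three cases the signal-to-noise ratio of the $k$th eigenchannel is proportional to $\lambda_k$.

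\subsection{Probability of two outage events}
Let $F_k(x)=\Pr\{\lambda_k\le x\}$. The probability that the $k$th eigenchannel is below the threshold $x$ at both instants is $F_{k,k}(x,x)$, which is given by Theorem \ref{th1}. Together with $F_k(x)$, it determines the joint law of the two outage indicators, and hence the normalized mutual information used in \cite{LMPG}. The values $F_{k,k}(x,y)$ on a grid give the one-step transition probabilities of a quantized eigenchannel.

\subsection{Level crossing statistics}
For a channel sampled with spacing $\Delta$ in time or frequency, the level crossing rate and the average fade duration are \cite{Lopez12}
\begin{equation}
N_k^{\rm cr}(x)=\frac{F_k(x)-F_{k,k}(x,x)}{\Delta},\quad A_k(x)=\frac{F_k(x)}{N_k^{\rm cr}(x)}.
\end{equation}
Only two consecutive samples are involved, so these expressions apply to any Doppler spectrum or delay profile, with $\rho$ the modulus of the correlation at lag $\Delta$. Under the condition of Theorem \ref{th2}, $\lambda_s$ is exponential with mean $2/s$, and
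\begin{equation}
\Delta\cdot N_s^{\rm cr}(x)=e^{-sx/2}-\E\,e^{-x\re S}.
\end{equation}

\subsection{Correlation coefficient of the worst eigenchannel}
The relation between $\rho$ and the correlation coefficient of an ordered eigenvalue is raised as an open question in \cite{LMPG}. Under the condition of Theorem \ref{th2}, it has a simple answer for the smallest one. Since $\re S\ge s/2$, we may integrate (\ref{circ}) over $x,y>0$, which gives $\E\{\lambda_s\varphi_s\}=4\E|S|^{-2}$. Therefore
\begin{equation}\label{corr}
\rho_s\triangleq\operatorname{corr}(\lambda_s,\varphi_s)=\E\{s^2/|S|^2\}-1 .
\end{equation}

\section{Numerical results and discussion}\label{Num}
The values in this section are evaluations of exact formulas, and no simulations are reported.

For $s=1$, write $\psi^j=\psi[z_j]$ and let a dot denote $d/dr$. Then (\ref{ode}) reads
\begin{align*}
\dot\psi^0&=\psi^4,\\
\dot\psi^1&=2\psi^4+r(\psi^3+\bar y\psi^1),\\
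\dot\psi^2&=2\psi^4+r(\psi^3+\bar x\psi^2),\\
(1-r^2)\dot\psi^3&=4\psi^4+r\big[(4+\beta t)\psi^3+2\bar x\psi^2+2\bar y\psi^1\big],\\
\dot\psi^4&=\psi^3+\bar y\psi^1+\bar x\psi^2+\bar x\bar y\psi^0-\tfrac{\beta t-1}r\psi^4 .
\end{align*}
This system produces the bivariate Nakagami-$m$ cdf with $m=\beta t/2$. For $s=2,4,8,16$ the dimensions are $15$, $70$, $495$ and $4845$, regardless of $t$.

For $s=2$, (\ref{corr}) is elementary. Put $\zeta_{1,2}=e^{\mathrm i(\phi\pm\theta)}$, $c=\cos\theta$ and $z=\rho e^{\mathrm i\phi}$. Then $2/S=(1-2cz+z^2)/(1-cz)$, and $c$ has density proportional to $(1-c^2)^{(\beta-1)/2}$. Averaging over $\phi$ gives $\rho_2=2\rho^2-1+d^2\,\E(1-c^2\rho^2)^{-1}$, that is,
\begin{equation}
\rho_2=2\rho^2-1+d^2\cdot
\begin{cases}\rho^{-1}\operatorname{artanh}\rho,&\text{real }2\times3,\\ 2/(1+\sqrt d),&\text{complex }2\times2.\end{cases}
\end{equation}
At the values of $\rho$ in Table \ref{tab}, the worst eigenchannel is markedly less correlated than a scalar channel, and slightly more correlated in the real case than in the complex one.

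\begin{table}[t]
\caption{Correlation coefficient of the smallest eigenvalue}\label{tab}
\centering
\begin{tabular}{lccc}\hline
$\rho$&0.5&0.7&0.9\\\hline
scalar channel&0.250&0.490&0.810\\
real $2\times3$&0.118&0.302&0.679\\
complex $2\times2$&0.103&0.283&0.670\\\hline
\end{tabular}
\end{table}

Finally, Theorem \ref{th3} can be compared with a known result. The following calculation is formal, and nothing else depends on it. Put $f=F_\beta(x,v)$ and $g=F_\beta(y,w)$. Matching powers of $1/\tau$ in (\ref{pde1}) and (\ref{pde2}) leads to
\begin{align*}
F\approx{}&fg+\frac{\epsilon\kappa}\tau f_vg_w\\
&+\frac{\epsilon}{\tau^2}\Big[f_xg_y+\kappa(v+w)f_vg_w+\frac{\epsilon\kappa^2}2f_{vv}g_{ww}\Big].
\end{align*}
Letting $v,w\to\infty$ suggests
\[
\mathsf F_\beta\approx F_\beta(x)F_\beta(y)+\frac{2}{\beta\tau^2}F_\beta'(x)F_\beta'(y).
\]
For $\beta=2$ this is the known large-lag behavior of the Airy process \cite{AvM,Widom}. For $\beta=1$ it is a prediction.

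\section{Conclusions}\label{Concl}
The two-time eigenvalue distributions of a Wishart process can be computed exactly without any determinantal structure. One linear differential equation covers every ordered eigenvalue of real, complex and quaternion matrices. The smallest eigenvalue with critical dimensions reduces to a circular average, and the soft edge limit is governed by two linear PDEs.

Two questions remain. The first is whether (\ref{pde1}) and (\ref{pde2}), with suitable boundary conditions, characterize $\mathsf F_\beta$. A direct Feynman--Kac argument does not apply, because the drift in $\kappa$ can leave $(0,1)$. The second is whether a closed system exists for three or more samples.

\appendices
\section{Joint bivariate cdf of two ordered eigenvalues}\label{AppA}
For a polynomial $f(\bu,\bu')$, define
\begin{equation}
\av f=\iint f\,\chi(\bu)\chi'(\bu')\,\mathcal E(r\bu,\bu')\,d\mu\,d\mu .
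\end{equation}
Since $|\mathcal E(r\bu,\bu')|\le e^{|r|(|\bu|^2+|\bu'|^2)/2}$, this is analytic in $|r|<1$. It does not change if the pairs $(u_i,u_i')$ are permuted. Put
\[
a_i=u_i^2-\bar x,\qquad a_i'=u_i'^2-\bar y,\qquad c_i=u_iu_i' .
\]
To the symbols $z_0,z_1,z_2,z_3,z_4$ we assign the factors $1,\ a_i,\ a_i',\ a_ia_i',\ c_i$, respectively. Given a monomial of $\mathcal V$, we distribute its $s$ symbols over the indices $i=1,\dots,s$ and multiply the corresponding factors. The value of $\psi(r)$ on the monomial is the average $\av\cdot$ of this product. Then (\ref{main}) is (\ref{law}). At $r=0$ we have $\mathcal E=1$, and symmetry under sign changes gives (\ref{init}).

\subsection{Two identities}
The definition of $T_i$ gives $\sum_iu_iT_i=\sum_iu_i\partial/\partial u_i+\tilde\Omega$, where
\begin{equation}
\tilde\Omega=k_0\sum_i(1-\varsigma_i)+\frac\beta2\sum_{i<j}(2-\varsigma_{ij}-\bar\varsigma_{ij})
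\end{equation}
acts on $\bu$ only. Apply this to $\mathcal E(r\bu,\bu')$. Since $\chi\,d\mu$ is invariant, $\tilde\Omega$ can be moved onto $f$, and we obtain
\begin{equation}\label{euler}
\frac{d}{dr}\av f=\sum_i\av{c_if}-\frac1r\av{\tilde\Omega f}.
\end{equation}

Next, for every polynomial $f$,
\begin{align}
\av{(u_i-ru_i')a_if}&=\av{T_i(a_if)},\label{w1}\\
\av{(u_i'-ru_i)a_i'f}&=\av{T_i'(a_i'f)},\label{w2}
\end{align}
where $T_i'$ acts on $\bu'$. To see this, write $\chi$ as a symmetric multi-affine polynomial in the indicators of $u_j^2>\bar x$. Smooth each indicator over a width $\delta$, and call the result $\chi_\delta$. By Proposition \ref{pr1},
\[
T_i\big(\chi_\delta e^{-|\bu|^2/2}\mathcal E\big)=\Big[(ru_i'-u_i)\chi_\delta+\frac{\partial\chi_\delta}{\partial u_i}\Big]e^{-|\bu|^2/2}\mathcal E .
\]
Integrate against $a_if\varpi$ and use the antisymmetry of $T_i$. The product $a_i\,\partial\chi_\delta/\partial u_i$ is bounded and supported where $|a_i|\le\delta$, so its contribution vanishes as $\delta\to0$. This proves (\ref{w1}), and (\ref{w2}) follows by symmetry.

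\subsection{Action of the Dunkl operators}
Let $g$ be a product of factors over the indices $j\ne i$, and let $Z$ be its monomial, of degree $s-1$. The part of the $j$th factor that depends on $u_j$ is some $e_j\in\{1,a_j,u_j\}$. Direct division gives
\[
\begin{array}{c|ccc}
e_j&1&a_j&u_j\\\hline
\mathcal D_{ij}(a_ie_j)&u_i&0&u_iu_j\\
\mathcal D_{ij}(u_ia_ie_j)&a_i+a_j+\bar x&a_ia_j&(a_i+\bar x)u_j
\end{array}
\]
The indices with $e_j\ne a_j$ are those carrying $z_0$, $z_2$ or $z_4$. Write $P$ and $P'$ also for the eigenvalues of these operators on $Z$. Using $3+2k_0+\beta(s-1)=2+\beta t$, we get
\begin{align}
T_i(a_ig)&=Pu_ig,\label{t1}\\
T_i(u_ia_ig)&=\big[(2+\beta t)a_i+\bar xP\big]g+\beta\!\!\sum_{j:\,e_j=1}\!\!a_jg.\label{t2}
\end{align}
The same formulas hold for $T_i'$, with $\bar y$ and $P'$.

\subsection{Closing the system}
We express $\av{c_if}$ through $\psi$ for each of the five possible $i$th factors of $f$. Two cases are immediate:
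\begin{align}
\av{c_ig}&=\psi[z_4Z],\label{r0}\\
\av{c_i^2g}&=\psi[(z_3+\bar yz_1+\bar xz_2+\bar x\bar yz_0)Z].
\end{align}
Use (\ref{w1}) with $f=u_i'g$, together with (\ref{t1}) and $u_i'^2=a_i'+\bar y$. This and its mirror image give
\begin{align}
\av{c_ia_ig}&=\psi\big[\big(z_4P+r(z_3+\bar yz_1)\big)Z\big],\\
\av{c_ia_i'g}&=\psi\big[\big(z_4P'+r(z_3+\bar xz_2)\big)Z\big].\label{r2}
\end{align}
For the last case, use (\ref{w1}) with $f=u_i'a_i'g$ and (\ref{w2}) with $f=u_i'a_ig$. By (\ref{t1}) and the mirror image of (\ref{t2}),
\begin{align*}
\av{(c_i-ru_i'^2)a_ia_i'g}&=P\av{c_ia_i'g},\\
\av{(u_i'^2-rc_i)a_ia_i'g}&=\psi\big[\big((2+\beta t)z_3+\bar yz_1P'\\
&\qquad\quad+\beta z_1(z_2\partial_0+z_3\partial_1)\big)Z\big].
\end{align*}
Add $r$ times the second equation to the first and insert (\ref{r2}). On $Z$ we have $P+2+\beta t+\beta N_1=4+\beta(s+t-1-N_3)$. Hence
\begin{align}
(1-r^2)\av{c_ia_ia_i'g}=\psi\big[&\big(z_4PP'+rz_3(4+\beta(s+t-1-N_3))\nonumber\\
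&+r(\bar xz_2P+\bar yz_1P'+\beta z_1z_2\partial_0)\big)Z\big].\label{r3}
\end{align}
Summing over the indices $i$ that carry $z_j$ amounts to replacing $Z$ by $\partial_j$ of the monomial of $f$. Therefore (\ref{r0})--(\ref{r3}) turn the first term of (\ref{euler}) into the last three terms of (\ref{ode}).

It remains to identify $\tilde\Omega$. The sign changes contribute $2k_0N_4$. A pair of indices that both carry $z_4$ contributes nothing. If exactly one of them carries $z_4$, then $\varsigma_{ij}+\bar\varsigma_{ij}$ annihilates the product, and the pair contributes $\beta$. These terms add up to
\[
2k_0N_4+\beta N_4(s-N_4)=N_4\big(\beta(t+1-N_4)-1\big).
\]
Any other pair contributes $\beta(1-\varsigma_{ij})$. The exchange $\varsigma_{ij}$ alters the monomial only by turning $z_0z_3$ into $z_1z_2$, or conversely. This gives the second term of (\ref{Om}), and proves (\ref{ode}).

\subsection{Uniqueness and truncation}
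Consider the inner product for which $\partial_j$ is the adjoint of $z_j$. The first term of $\Omega$ is diagonal and nonnegative, and the second has the form $\beta QQ^*$. Thus $n+1+\Omega$ is positive definite for $n\ge0$. Comparing powers of $r$ in (\ref{ode}) gives (\ref{rec}), which therefore determines $\psi$ from $\psi(0)$.

By item 2 of Proposition \ref{pr1}, the coefficient of $r^n$ in $\mathcal E(r\bu,\bu')$ is odd in $\bu'$ for odd $n$, and nonnegative for even $n$. So $\psi_n[z_0^s]$ vanishes for odd $n$. For even $n$ it lies between $0$ and its value for $\chi=\chi'=1$, which is the coefficient of $r^n$ in $(1-r^2)^{-\nu}$. Put $b=1+d/2$, so that $1-b\rho^2\ge d/2$. The discarded terms then sum to at most $b^{-K}d^\nu(1-b\rho^2)^{-\nu}\le2^\nu b^{-K}$.

\section{Joint bivariate ccdf of the smallest eigenvalue}\label{AppB}
The hypothesis means that $\beta t/2=m$ and $\nu=sm$, and that $\boldsymbol\ell=\bu^2/2$ has law $\pi$ under $\mu$. By (\ref{j1}) and (\ref{j2}),
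\begin{equation}
J(\rho\bu,\bu')=\E\{\Phi(\boldsymbol\ell,\rho\boldsymbol\zeta)\,\Phi(\boldsymbol\ell',\rho\bar{\boldsymbol\zeta})\}.
\end{equation}
The series for $\Phi(\boldsymbol\ell,\rho\boldsymbol\zeta)$ is dominated by $e^{\rho\sum\ell_i}$, which justifies all the interchanges below. Shifting $\boldsymbol\ell$ by $h\mathbf 1$ and using (\ref{j3}) and (\ref{j4}), we find
\[
\int_{\min\ell_i>h}\Phi(\boldsymbol\ell,\rho\boldsymbol\zeta)\,d\pi=\prod_j\frac{e^{-h(1-\rho\zeta_j)}}{(1-\rho\zeta_j)^{m}}.
\]
Take $h=x/(2d)$ for the first matrix and $h=y/(2d)$ for the second. By (\ref{law}), the left side of (\ref{circ}) equals
\begin{equation}\label{pre}
\E\prod_j\Big(\frac d{|1-\rho\zeta_j|^2}\Big)^{m}e^{-[x(1-\rho\zeta_j)+y(1-\rho\bar\zeta_j)]/(2d)} .
\end{equation}
Now substitute $\zeta_j'=(\rho-\zeta_j)/(1-\rho\zeta_j)$, which maps the circle onto itself. Its Jacobian is $I_j=d/|1-\rho\zeta_j|^2$, and $|\zeta_i'-\zeta_j'|=\sqrt{I_iI_j}\,|\zeta_i-\zeta_j|$. The circular density therefore transforms by the factor $\prod_jI_j^{1+\beta(s-1)/2}=\prod_jI_j^m$, which is exactly the factor in (\ref{pre}). Since $(1-\rho\zeta_j)/d=1/(1-\rho\zeta_j')$, we obtain (\ref{circ}).

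For the limit, write $\zeta_j=e^{\mathrm i\theta_j/s}$ with $|\theta_j|\le\pi s$. Then
\[
\frac{S+\bar S}{s}=1+\sum_jp_s(\theta_j),\qquad p_s(\theta)=\frac{1-\rho^2}{s|1-\rho e^{\mathrm i\theta/s}|^2}.
\]
We have $p_s(\theta)\to2\tau/(\tau^2+\theta^2)$ locally uniformly, and $p_s(\theta)\le C/\theta^2$ for large $s$. The points $\theta_j$ converge in law to the $\mathrm{Sine}_\beta$ process \cite{KS}. Their intensity is exactly $1/(2\pi)$, so those with $|\theta_j|>L$ contribute $O(1/L)$ in mean, uniformly in $s$. Bounded convergence gives (\ref{hard}).

\section{Differential equations at the soft edge}\label{AppC}
\subsection{A matrix identity}
For Hermitian $\mathbf X,\mathbf Y$, let $\mathcal F=\Pr\{\mathbf M_1<\mathbf X,\ \mathbf M_2<\mathbf Y\}$ in the positive definite order. Let $\partial_{\mathbf X}$ be the matrix gradient, defined by $d\mathcal F=\tr(\partial_{\mathbf X}\mathcal F\,d\mathbf X)$. If $\iota$ is the indicator of the positive definite cone, then $\mathcal F$ is the convolution of $\iota\otimes\iota$ with the Gaussian density $\mathsf g$ of $(\mathbf M_1,\mathbf M_2)$. So $\mathcal F$ is smooth, with bounded derivatives.

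The cone is invariant under congruences, and hence $\mathbf A\,\partial_{\mathbf A}\iota(\mathbf A)=0$ as a distribution. Also $\mathbf M_1\mathsf g=-\epsilon(\partial_{\mathbf M_1}+\varrho\partial_{\mathbf M_2})\mathsf g$. Writing $\mathbf X=\mathbf A+\mathbf M_1$ in the convolution, we obtain the matrix equation
\begin{equation}\label{loop}
(\mathbf X+\epsilon\partial_{\mathbf X}+\epsilon\varrho\,\partial_{\mathbf Y})\,\partial_{\mathbf X}\mathcal F=0,
\end{equation}
and its mirror image with $\mathbf X$ and $\mathbf Y$ exchanged.

\subsection{Gaussian rank-one perturbations}
Let $\ba,\bb$ be centered Gaussian vectors, real if $\beta=1$ and circular complex if $\beta=2$. They are independent of the matrices, and the pairs $(a_i,b_i)$ are i.i.d.\ with covariance
\[
\boldsymbol\Sigma=\begin{pmatrix}p&\gamma\\\gamma&q\end{pmatrix},\qquad\gamma=\sqrt{pq\kappa},\quad0<\kappa<1 .
\]
In this appendix $\av\cdot$ is the average over $(\ba,\bb)$. Set $\mathbf X=x\mathbf I-\ba\ba^*$, $\mathbf Y=y\mathbf I-\bb\bb^*$, and
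\[
G(x,y,p,q,\kappa)=\av{\mathcal F(\mathbf X,\mathbf Y)} .
\]
Write $\mathbf D=\partial_{\mathbf X}\mathcal F$, $\mathbf D'=\partial_{\mathbf Y}\mathcal F$, $\vartheta_p=p\partial_p$ and $\vartheta_q=q\partial_q$. Let
\[
U_{ab}=\re\av{\ba^*\mathbf D\bb},\qquad V_{ab}=\re\av{\ba^*\mathbf D'\bb},
\]
and define $U_{aa},V_{aa},V_{bb}$ in the same way. Clearly $\av{\tr\mathbf D}=\partial_xG$ and $\av{\tr\mathbf D'}=\partial_yG$.

Replacing $\ba$ by $\ba+\theta\ba$ or by $\ba+\theta\bb$ only changes $\boldsymbol\Sigma$. Differentiating at $\theta=0$, and doing the same with $\bb$, gives
\begin{align}
U_{aa}&=-\vartheta_pG,& U_{ab}&=-\tfrac\gamma p(\vartheta_p+\kb\partial_\kappa)G,\nonumber\\
V_{bb}&=-\vartheta_qG,& V_{ab}&=-\tfrac\gamma q(\vartheta_q+\kb\partial_\kappa)G.\label{UV}
\end{align}
Next, differentiate the density of $(\ba,\bb)$ with respect to $\boldsymbol\Sigma^{-1}$. For a function $f(\ba,\bb)$ of polynomial growth, this gives
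\begin{align}
\av{|\ba|^2f}&=p\big[s+\epsilon(\vartheta_p+\kappa\vartheta_q+\kappa\kb\partial_\kappa)\big]\av f,\nonumber\\
\av{\re(\ba^*\bb)f}&=\gamma\big[s+\epsilon(\vartheta_p+\vartheta_q+\kb\partial_\kappa)\big]\av f.\label{mult}
\end{align}

Let $\nabla_k$ be $\frac12\partial/\partial a_k$ for $\beta=1$, and $\partial/\partial\bar a_k$ for $\beta=2$. On functions of $\mathbf X$ we have $\nabla_k=-\sum_j(\partial_{\mathbf X})_{kj}\,a_j$, where the derivative does not act on $a_j$. Multiplying (\ref{loop}) on the right by $\ba$ thus gives
\[
(\mathbf X\mathbf D\ba)_i=\epsilon\sum_k\nabla_k(\mathbf D+\varrho\mathbf D')_{ik}.
\]
We contract this identity with $\ba^*$, average, and integrate by parts. Here $\epsilon\nabla_k\bar a_i=\delta_{ik}$, and $\epsilon\nabla_k$ multiplies the density of $(\ba,\bb)$ by $-(qa_k-\gamma b_k)/(pq\kb)$. We treat the mirror identity in the same way, again contracting with $\ba^*$. The real parts of the results are
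\begin{align}
&xU_{aa}-\av{|\ba|^2\ba^*\mathbf D\ba}+(\partial_x+\varrho\partial_y)G\nonumber\\
&\qquad=\frac{q(U_{aa}+\varrho V_{aa})-\gamma(U_{ab}+\varrho V_{ab})}{pq\kb},\label{i1}\\
&yV_{ab}-\av{\re(\ba^*\bb)\,\bb^*\mathbf D'\bb}\nonumber\\
&\qquad=\frac{p(V_{ab}+\varrho U_{ab})-\gamma(V_{aa}+\varrho U_{aa})}{pq\kb}.\label{i2}
\end{align}
The only quantity not covered by (\ref{UV}) and (\ref{mult}) is $V_{aa}$. It cancels when we add $\varrho q/\gamma$ times (\ref{i2}) to (\ref{i1}). Since $\gamma U_{aa}-pU_{ab}=\gamma\kb\,\partial_\kappa G$, the right side of the sum is
\[
\frac{1-\varrho^2}p\partial_\kappa G+\frac{U_{ab}+\varrho V_{ab}}\gamma .
\]
Define
\[
\Lambda_1=\partial_x-(x-sp-1/p)\vartheta_p+\epsilon p\vartheta_p^2,
\]
and let $\Lambda_2$ be the same operator in $(y,q)$. Substituting (\ref{UV}) and (\ref{mult}), we arrive at
\begin{align}
(\Lambda_1+\varrho\Lambda_2)G={}&-\epsilon(p\kappa+\varrho q)\vartheta_p\vartheta_qG\nonumber\\
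&-\epsilon\kb(p\kappa\vartheta_p+\varrho q\vartheta_q)\partial_\kappa G\nonumber\\
&+\Big[\frac{1-\varrho^2}p+\kb\Big(\varrho y-\frac1p-\frac\varrho q\Big)\Big]\partial_\kappa G.
\end{align}
The same equation holds with $(x,p)$ and $(y,q)$ exchanged. Subtract $\varrho$ times that equation from this one, and divide by $1-\varrho^2$. The result is exact for every $s$:
\begin{align}
\Lambda_1G={}&-\epsilon\Big[p+\frac{\kb(\varrho q-p)}{1-\varrho^2}\Big]\vartheta_p\vartheta_qG\nonumber\\
&-\frac{\epsilon\kb}{1-\varrho^2}\big[p(\kappa-\varrho^2)\vartheta_p+\varrho q\kb\vartheta_q\big]\partial_\kappa G\nonumber\\
&+\Big[\frac\kappa p-\frac\varrho q+\frac{\kb\varrho(y-\varrho x)}{1-\varrho^2}\Big]\partial_\kappa G.\label{exact}
\end{align}

\subsection{Passage to the limit}
Put $h=s^{-1/3}$ and $\varrho=e^{-\tau h}$, and define
\[
G_s(x,y,v,w,\kappa)=G\big(x_s,\,y_s,\,s^{-1/2}e^{-hv},\,s^{-1/2}e^{-hw},\,\kappa\big).
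\]
In these variables $\vartheta_p=-h^{-1}\partial_v$, $\vartheta_q=-h^{-1}\partial_w$, and
\[
s^{-1/6}\Lambda_1=\partial_x+\Big(x+\frac{2-2\cosh hv}{h^2}\Big)\partial_v+\epsilon e^{-hv}\partial_v^2 .
\]
After division by $s^{1/6}$, the coefficients of (\ref{exact}) converge locally uniformly, together with their derivatives. The limiting equation is
\begin{align}
&L_1F+\epsilon\Big[\frac{1+\kappa}2+\frac{\kb(v-w)}{2\tau}\Big]F_{vw}+\frac{\epsilon\kb^2}{2\tau}(F_{v\kappa}-F_{w\kappa})\nonumber\\
&\qquad=\Big[\kappa v-w+\frac{(1+\kappa)\tau}2+\frac{\kb(y-x)}{2\tau}\Big]F_\kappa .\label{lim}
\end{align}
Any locally uniform limit of the $G_s$ satisfies (\ref{lim}) and its mirror image in the sense of distributions. Their sum and difference are (\ref{pde1}) and (\ref{pde2}).

We now show that such a limit exists. Write $\ba=\sqrt p\,\ba_0$ and $\bb=\sqrt q\,\bb_0$, where $\ba_0,\bb_0$ are standard with correlation $\sqrt\kappa$. Then $G_s$ is the probability of the intersection of
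\[
\{\mathbf M_1+\ba\ba^*<x_s\mathbf I\}\quad\text{and}\quad\{\mathbf M_2+\bb\bb^*<y_s\mathbf I\}.
\]
The first event increases with $x$ and $v$. Since $s^{1/3}(1-|\ba|^2/\sqrt s)\to v$ in probability, its probability converges to $F_\beta(x,v)$ by Proposition \ref{pr3}. The second event behaves in the same way.

When $(x,v)$ varies in a rectangle, $G_s$ changes by at most the difference between the probabilities of the first event at the two extreme corners. As $F_\beta(x,v)$ is continuous, the $G_s$ are asymptotically equicontinuous in $(x,v)$, and likewise in $(y,w)$.

For the variable $\kappa$, condition on the matrices and expand the two indicators in Hermite polynomials of $\ba_0$ and $\bb_0$. Both indicators are even functions with norm at most one. Mehler's formula and the Cauchy--Schwarz inequality give $G_s=\sum_nb_n\kappa^n$ with $\sum_n|b_n|\le1$. Hence $|\partial_\kappa G_s|\le1/\kb$.

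By the Arzel\`a--Ascoli theorem, a subsequence of the $G_s$ converges locally uniformly to a continuous function $F$. It inherits the monotonicity of $G_s$ and the bounds by the two marginals. Finally, each perturbed event is contained in the corresponding unperturbed one. So the unperturbed joint probability exceeds $G_s$ by a nonnegative amount, which is at most the sum of the two marginal differences. Letting $s\to\infty$ and using Proposition \ref{pr3} gives (\ref{sand}).

\begin{thebibliography}{99}
\bibitem{SG} P. J. Smith and L. M. Garth, ``Distribution and characteristic functions for correlated complex Wishart matrices,'' \emph{J. Multivariate Anal.}, vol.~98, 2007.
\bibitem{McKay} M. R. McKay, P. J. Smith, H. A. Suraweera, and I. B. Collings, ``On the mutual information distribution of OFDM-based spatial multiplexing: Exact variance and outage approximation,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
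\bibitem{LMPG} F. J. Lopez-Martinez, E. Martos-Naya, J. F. Paris, and A. Goldsmith, ``Eigenvalue dynamics of a central Wishart matrix with application to MIMO systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015; arXiv:1406.5105.
\bibitem{TW} C. A. Tracy and H. Widom, ``Differential equations for Dyson processes,'' \emph{Comm. Math. Phys.}, vol.~252, 2004.
\bibitem{AvM} M. Adler and P. van Moerbeke, ``PDEs for the joint distributions of the Dyson, Airy and sine processes,'' \emph{Ann. Probab.}, vol.~33, 2005.
\bibitem{GJS} C. Gourieroux, J. Jasiak, and R. Sufana, ``The Wishart autoregressive process of multivariate stochastic volatility,'' \emph{J. Econometrics}, vol.~150, 2009.
\bibitem{James} A. T. James, ``Distributions of matrix variates and latent roots derived from normal samples,'' \emph{Ann. Math. Statist.}, vol.~35, 1964.
\bibitem{Chiani} M. Chiani, ``Distribution of the largest eigenvalue for real Wishart and Gaussian random matrices and a simple approximation for the Tracy--Widom distribution,'' \emph{J. Multivariate Anal.}, vol.~129, 2014.
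\bibitem{Ferrari} P. L. Ferrari, ``Polynuclear growth on a flat substrate and edge scaling of GOE eigenvalues,'' \emph{Comm. Math. Phys.}, vol.~252, 2004.
\bibitem{BFP} F. Bornemann, P. L. Ferrari, and M. Pr\"ahofer, ``The Airy$_1$ process is not the limit of the largest eigenvalue in GOE matrix diffusion,'' \emph{J. Stat. Phys.}, vol.~133, 2008.
\bibitem{Sodin} S. Sodin, ``A limit theorem at the spectral edge for corners of time-dependent Wigner matrices,'' \emph{Int. Math. Res. Not.}, 2015; arXiv:1312.1007.
\bibitem{Landon} B. Landon, ``Edge scaling limit of Dyson Brownian motion at equilibrium for general $\beta\ge1$,'' arXiv:2009.11176.
\bibitem{GXZ} V. Gorin, J. Xu, and L. Zhang, ``Airy$_\beta$ line ensemble and its Laplace transform,'' preprint, 2024.
\bibitem{HZ} J. Huang and L. Zhang, ``A convergence framework for Airy$_\beta$ line ensemble via pole evolution,'' preprint, 2024.
\bibitem{Aomoto} K. Aomoto, ``Jacobi polynomials associated with Selberg integrals,'' \emph{SIAM J. Math. Anal.}, vol.~18, 1987.
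\bibitem{Davis} A. W. Davis, ``On the marginal distributions of the latent roots of the multivariate beta matrix,'' \emph{Ann. Math. Statist.}, vol.~43, 1972.
\bibitem{FK} P. J. Forrester and S. Kumar, ``Recursion scheme for the largest $\beta$-Wishart--Laguerre eigenvalue and Landauer conductance in quantum transport,'' \emph{J. Phys. A}, vol.~52, 2019.
\bibitem{For94} P. J. Forrester, ``Exact results and universal asymptotics in the Laguerre random matrix ensemble,'' \emph{J. Math. Phys.}, vol.~35, 1994.
\bibitem{BV} A. Bloemendal and B. Vir\'ag, ``Limits of spiked random matrices I,'' \emph{Probab. Theory Related Fields}, vol.~156, 2013.
\bibitem{BEMP} M. Berg\`ere, B. Eynard, O. Marchal, and A. Prats-Ferrer, ``Loop equations and topological recursion for the arbitrary-$\beta$ two-matrix model,'' \emph{J. High Energy Phys.}, 2012.
\bibitem{Rosler} M. R\"osler, ``Dunkl operators: Theory and applications,'' in \emph{Orthogonal Polynomials and Special Functions}, Lecture Notes in Math., vol.~1817. Springer, 2003.
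\bibitem{Rosler07} M. R\"osler, ``Bessel convolutions on matrix cones,'' \emph{Compos. Math.}, vol.~143, 2007.
\bibitem{ForBook} P. J. Forrester, \emph{Log-Gases and Random Matrices}. Princeton Univ. Press, 2010.
\bibitem{Lopez12} F. J. Lopez-Martinez, E. Martos-Naya, J. F. Paris, and U. Fernandez-Plazaola, ``Higher order statistics of sampled fading channels with applications,'' \emph{IEEE Trans. Veh. Technol.}, vol.~61, 2012.
\bibitem{Widom} H. Widom, ``On asymptotics for the Airy process,'' \emph{J. Stat. Phys.}, vol.~115, 2004.
\bibitem{KS} R. Killip and M. Stoiciu, ``Eigenvalue statistics for CMV matrices: From Poisson to clock via random matrix ensembles,'' \emph{Duke Math. J.}, vol.~146, 2009.
\end{thebibliography}
\end{document}
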